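\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Hm}{{\mathsf H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ess}{\sigma_{\rm ess}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Generic Pure Point Spectrum below Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Damanik proved that a generic potential in $\ell^\infty(\ZM)$ gives a Schr\"odinger operator with pure point spectrum. We show that this holds on every infinite connected graph whose balls have volume $O(r^\alpha)$, uniformly in the center, for some $\alpha<2$, and for every bounded real symmetric hopping of finite range. Generically, all eigenvalues are isolated, the eigenfunctions decay exponentially and form a basis, and the essential spectrum is a Cantor set. Strips of any width and the Sierpinski gasket and carpet are covered. The main step is that a potential of size $\eps$ can open a spectral gap of width $c\,\eps^p$ at any prescribed energy. It rests on a deterministic version of Ohm's law, which is valid on arbitrary graphs.
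\end{abstract}

\maketitle

\section{Introduction}

This work concerns the spectral type of a tight-binding Hamiltonian with a typical bounded potential, where ``typical'' is meant in the sense of Baire. The answer depends on the topology. For pointwise convergence, the generic spectrum is singular continuous \cite{Si95}. For uniform convergence, Avila and Damanik \cite{AD26} recently found that the generic spectrum on $\ZM$ is pure point, with exponentially decaying eigenfunctions.

It is then natural to ask on which graphs their theorem holds. The scaling theory of localization \cite{AALR79} points to a threshold: by Ohm's law, a sample of size $L$ and dimension $\alpha$ has conductance $L^{\alpha-2}$, which tends to zero exactly when $\alpha<2$. We prove generic localization in this whole range. Only the volume of balls is restricted. No symmetry, self-similarity or bound on the size of cut sets is assumed.

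\subsection{The class of operators}

Let $X$ be an infinite connected graph, with graph distance $d$ and closed balls $B(x,r)$. We say that $X$ has \emph{dimension less than two} if there are $1\le\alpha<2$ and $C_0$ such that
\begin{equation}\label{eq:growth}
|B(x,r)|\le C_0\,r^\alpha,\qquad x\in X,\ r\ge1 .
\end{equation}
A \emph{Hamiltonian} is an operator $H$ on $\ell^2(X)$ with a real symmetric matrix such that
\begin{equation}\label{eq:ham}
H(x,y)=0\ \text{ if }d(x,y)>1,\qquad \sup_x\sum_y|H(x,y)|\le K
\end{equation}
for some $K\ge 1$. Hopping of any finite range is included, because joining all vertices within that range only changes $C_0$. A \emph{potential} is an element of the Banach space $\ell^\infty(X,\RM)$, acting by multiplication. A property is \emph{generic} if it holds on a dense $G_\delta$ subset of this space.

\subsection{A short account of the main results}

We begin with the simplest case beyond the line.

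\begin{proposi}\label{prop:strip}
Let $\Delta$ be the discrete Laplacian on a strip $\ZM\times\{1,\dots,N\}$. For a generic potential $V$, the operator $\Delta+V$ has pure point spectrum with exponentially decaying eigenfunctions.
\end{proposi}

A strip satisfies \eqref{eq:growth} with $\alpha=1$, so this is a special case of the main theorem.

\begin{theo}\label{th:main}
Let $H$ be a Hamiltonian on a graph of dimension less than two. For a generic potential $V$ the following assertions hold.
\begin{itemize}
\item[(a)] $H+V$ has an orthonormal basis of exponentially decaying eigenfunctions.
\item[(b)] Every eigenvalue of $H+V$ is isolated in the spectrum and has finite multiplicity.
\item[(c)] The essential spectrum of $H+V$ is a Cantor set.
\end{itemize}
\end{theo}

\begin{exam}
The theorem applies to the infinite Vicsek graph ($\alpha=\log5/\log3$), the Sierpinski gasket graph ($\alpha=\log3/\log2$) and the Sierpinski carpet graph ($\alpha=\log8/\log3$). The carpet is infinitely ramified, so it cannot be described by transfer matrices of bounded size.
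\end{exam}

Most of the work goes into opening a single gap, on an arbitrary background.

\begin{theo}\label{th:gap}
Assume \eqref{eq:growth} and \eqref{eq:ham}. There are $p=p(\alpha)$ and $c=c(\alpha,C_0,K)>0$ such that, for all $E\in\RM$ and $0<\eps\le1$, some potential $W$ satisfies
$$\|W\|_\infty\le\eps,\qquad \dist\big(E,\sigma(H+W)\big)\ge c\,\eps^p .$$
\end{theo}

The Weyl--von Neumann theorem makes any self-adjoint operator pure point by a small perturbation, which is in general not a potential. Since generic sets are dense, Theorem~\ref{th:main} has the following consequence.

\begin{coro}
On a graph of dimension less than two, every Hamiltonian acquires pure point spectrum after the addition of a suitable potential of arbitrarily small uniform norm.
\end{coro}

\subsection{Earlier work and method}

The closest earlier result is \cite[Theorem~1.1]{AD26}, which is Theorem~\ref{th:main}(a) for the Laplacian on $\ZM$. For dynamically defined potentials on $\ZM$, generic absence of absolutely continuous spectrum was proved in \cite{AD05}, and generic Cantor spectrum in \cite{ABD09}, by means of $\mathrm{SL}(2,\RM)$ cocycles. On strips, localization is known for independent identically distributed potentials \cite{KLS90}. Such almost sure results do not address the uniform topology, where every bounded background has to be treated. To our knowledge, Theorem~\ref{th:main} is new already for strips.

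The method is as follows. We first add an imaginary potential to a finite sample, which makes transport through it diffusive. Absorbing sites play the role of the dephasing probes of mesoscopic physics \cite{Bu86,DP90}. In the Lloyd model \cite{Ll69}, absorption is equivalent on average to real Cauchy disorder, but Cauchy potentials are unbounded. We instead remove the absorption deterministically, one site at a time. The key observation is that the Dirichlet energy
$$\sum_{x,y}h_xh_y\,|G(x,y)|^2\,\big(\varphi(x)-\varphi(y)\big)^2$$
is concave in the natural coordinate of a rank-one perturbation. Here $G$ is the resolvent, $h$ is the absorption and $\varphi$ is a cut-off function. Where the local density of states is large, half of the absorption can be traded for a small real potential without increasing this energy. Where it is small, half of the absorption is simply dropped. The cost is then controlled by the commutator of $G$ with $\varphi$, which is small if $\varphi$ has a small Lipschitz constant. The outcome is Ohm's law up to a logarithmic factor (Proposition~\ref{prop:ohm}).

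If $\alpha<2$, a thick shell can therefore be made a poor conductor, and several shells in series form an almost perfect wall. The series estimate is a finite-dimensional form of the Hilbert--Schmidt bound used in the fractional moment method \cite{AENSS06}. The walls are placed around the clusters of a minimal separating set. The use of such sets is borrowed from Papasoglu's work on Urysohn width \cite{Pa20}. The passage from gaps to point spectrum combines known devices: concatenation of pieces with different gaps \cite{Av09}, barriers \cite{KMP90} and spectral averaging \cite{SW86}. No novelty is claimed for the final Baire argument.

The case $\alpha=2$, and in particular $\ZM^2$, is not settled here. There Proposition~\ref{prop:ohm} only bounds the conductance by $C\eps^{-2}(\log L)^3$. Complex hopping is not covered either, since the concavity uses $G(x,y)=G(y,x)$.

\subsection{Organization of the paper}

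Section~\ref{sec:frame} fixes the notation and constructs the clusters. Section~\ref{sec:tools} contains the gluing estimate and Ohm's law, both of which are statements about finite matrices. The two theorems are proved in Section~\ref{sec:proofs}.

\section{Framework}\label{sec:frame}

We first collect the operator theory that is needed, and then describe how a graph of dimension less than two is cut into bounded pieces.

\subsection{Resolvents}

For $\Lambda\subseteq X$, let $\one_\Lambda$ be the coordinate projection and $H_\Lambda$ the compression of $H$ to $\ell^2(\Lambda)$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. A matrix $Q$ is \emph{dissipative} if $\im Q:=(Q-Q^*)/2i\le0$.

Suppose that $Q=\Hm-ih$ is invertible, where $\Hm$ is real symmetric and $h\ge0$ is diagonal. Then $G=Q^{-1}$ is a symmetric matrix, so $G^*=\overline G$, and
\begin{equation}\label{eq:ward}
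\im G=G^*hG,\qquad \|h^{1/2}Gh^{1/2}\|\le1 .
\end{equation}
The first formula is the resolvent identity. It gives $Z^*Z=\im Z$ for $Z=h^{1/2}Gh^{1/2}$, and hence the second.

We use two standard facts about a Hamiltonian $H$, see \cite{AW15}.
\begin{itemize}
\item \emph{Combes--Thomas estimate} \cite{CT73}. If $E\notin\sigma(H)$, there are $C,c>0$ such that $|(H-E)^{-1}(x,y)|\le Ce^{-c\,d(x,y)}$ for all $x,y$.
\item \emph{Spectral averaging} \cite{SW86}. Let $\mu_t$ be the spectral measure of $\delta_o$ for $H+t\one_{\{o\}}$. If $N\subset\RM$ is Lebesgue null, then $\mu_t(N)=0$ for almost every $t$.
\end{itemize}

\subsection{Clusters}

Diameters are always measured in $X$. Put
$$\gamma=\frac\alpha2,\qquad a=\frac{2-\alpha}4,\qquad q=\Big\lceil\frac{\alpha}{2-\alpha}\Big\rceil+1 .$$
Let $\rho$ be a large integer and $D=\rho^q$. The \emph{size} of a finite non-empty set $A\subset X$ is $\delta_A=\diam A+\rho$. In this subsection, constants and the meaning of ``large'' depend only on $\alpha$ and $C_0$.

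\begin{lemma}\label{lem:clusters}
There is a family $\Aa$ of disjoint finite non-empty subsets of $X$, called clusters, with union $Y$, such that:
\begin{itemize}
\item[(a)] the connected components of $X\setminus Y$ have diameter at most $D$, and $\delta_A\le D/100$ for all $A\in\Aa$;
\item[(b)] $d(A,A')\ge c\,\delta_{A'}$ for distinct clusters with $\delta_{A'}\le\delta_A$;
\item[(c)] for $A\in\Aa$ and $0<\theta\le1$, the clusters $A'\ne A$ with $\delta_{A'}\le\delta_A$ and $d(A,A')\le\theta\delta_A$ satisfy $\sum\delta_{A'}\le C\theta^{1/\gamma}\delta_A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_n$ be finite sets increasing to $X$. It suffices to prove the lemma with $X_n\setminus Y$ in place of $X\setminus Y$. Indeed, clusters have bounded diameter, so along a subsequence the families stabilize on every finite set, and the three properties pass to the limit.

Choose $Y\subseteq X_n$ of minimal cardinality such that the components of $X_n\setminus Y$ have diameter at most $D$. Let $1\le r\le D/4$ be an integer and $x\in X$. By \eqref{eq:growth}, the sphere around $x$ of some radius $s\in(r,2r]$ has at most $Cr^{\alpha-1}$ points. Remove $B(x,s-1)$ from $Y$ and add the points of $X_n$ on this sphere. Each new component lies in $B(x,s-1)$ or in an old component, so the new set is admissible. Minimality gives
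\begin{equation}\label{eq:mass}
|Y\cap B(x,r)|\le Cr^{\alpha-1}.
\end{equation}

Among the partitions of $Y$ into sets of diameter at most $D/4$, let $\Aa$ minimize $\sum_A\delta_A^\gamma$. Splitting $A$ into points and using \eqref{eq:mass}, we get $\delta_A^\gamma\le|A|\rho^\gamma\le C\delta_A^{\alpha-1}\rho^\gamma$. Hence $\delta_A\le C\rho^{\alpha/(2-\alpha)}\le D/100$. This proves (a), and it shows that the mergers below are admissible.

Let $A'\neq A$, $\delta'=\delta_{A'}\le\delta=\delta_A$ and $t=d(A,A')$. If $t>\delta$, then (b) is clear. Otherwise, merging $A$ and $A'$ gives
$$\delta^\gamma+\delta'^\gamma\le(\delta+\delta'+t)^\gamma\le\delta^\gamma+\gamma\delta'^\gamma+\gamma\delta^{\gamma-1}t .$$
Thus $(1-\gamma)\delta'^\gamma\le\gamma\delta^{\gamma-1}t$, which implies (b). For $t\le\theta\delta$ it also implies $\delta'\le C\theta^{1/\gamma}\delta\le C\theta\delta$.

Now merge $A$ with all the clusters in (c). The union has size at most $\min\{5,1+C\theta\}\,\delta$, so $\sum\delta_{A'}^\gamma\le C\theta\delta^\gamma$. Since $\sum\delta_{A'}\le(\sum\delta_{A'}^\gamma)^{1/\gamma}$, assertion (c) follows.
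\end{proof}

For $A\in\Aa$ put
$$\ell_A=\lfloor\delta_A^{1-a}\rfloor,\qquad \widehat A=\{x:d(x,A)\le\ell_A\}.$$
A cluster $A'\ne A$ is a \emph{satellite} of $A$ if $\delta_{A'}\le\delta_A$ and $d(A,A')\le2\ell_A$. If $\widehat A$ and $\widehat{A'}$ meet, then one of the two clusters is a satellite of the other. For large $\rho$, Lemma~\ref{lem:clusters} yields
\begin{align}
d(A,A')&\ge\min\{\ell_A,\ell_{A'}\}+3\qquad(A\ne A'),\label{eq:sep}\\
\sum_{A'\text{ satellite of }A}\delta_{A'}&\le C\delta_A^{1-a/\gamma}\le\ell_A/100 .\label{eq:sat}
\end{align}
The \emph{level} of $A$ is the integer $k\ge0$ with $(1-a)^{-k}\le\log\delta_A/\log\rho<(1-a)^{-k-1}$. Since $\delta_A\le\rho^q$, levels are bounded by a number $k_*$ depending only on $\alpha$. By \eqref{eq:sat}, a satellite of $A$ has size at most $\delta_A^{1-a}$. It therefore has strictly lower level than $A$.

\section{Technical tools}\label{sec:tools}

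All matrices in this section are finite, and no growth condition is used.

\subsection{Gluing}

Part (c) of the next lemma is a version of the weak $L^1$ bound in \cite{AENSS06}. We include a proof for completeness.

\begin{lemma}\label{lem:glue}
Let $Q_*$ be invertible with $\|Q_*^{-1}\|\le R$, where $R\ge1$, and let $\Pi$ be a coordinate projection. Let $Q=Q_*+V$ be dissipative, with $V=\Pi V\Pi$ and $\|V\|\le b$. Put $\Gamma(s)=\Pi(Q+s\Pi)^{-1}\Pi$.
\begin{itemize}
\item[(a)] $Q+s\Pi$ is invertible for $\im s<0$, and for all but finitely many real $s$.
\item[(b)] If it is invertible and $|s|\le1$, then $\|(Q+s\Pi)^{-1}\|\le C_bR^2(1+\|\Gamma(s)\|)$.
\item[(c)] For all matrices $M_1,M_2$, with an absolute constant $C$,
$$\int_{-1}^1\|M_1\Gamma(s)M_2\|_2^{1/2}\,ds\le C\,\|M_1\|_2^{1/2}\|M_2\|_2^{1/2}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\im s<0$ and $(Q+s\Pi)\psi=0$. Taking the imaginary part of the scalar product with $\psi$ gives $\Pi\psi=0$. Then $Q_*\psi=0$, so $\psi=0$. In particular $\det(Q+s\Pi)$ is a non-zero polynomial in $s$.

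(b) With $G_*=Q_*^{-1}$ and $V_s=V+s\Pi$, this follows from
\begin{equation}\label{eq:res}
(Q+s\Pi)^{-1}=G_*-G_*V_sG_*+G_*V_s\,\Gamma(s)\,V_sG_* .
\end{equation}

(c) The function $f(s)=\langle u,\Gamma(s)u\rangle$ is analytic for $\im s<0$, where $\im f\ge0$. Dissipativity gives $\|\Gamma(-i)\|\le1$, so $|f(-i)|\le\|u\|^2$. The harmonic function $\re(-if)^{1/2}$ is at least $|f|^{1/2}/\sqrt2$. By the Poisson formula at $-i$ and Fatou's lemma, $\int_{-1}^1|f|^{1/2}ds\le C\|u\|$. Polarization and homogeneity then give
$$\int_{-1}^1|\langle u,\Gamma(s)v\rangle|^{1/2}ds\le C\|u\|^{1/2}\|v\|^{1/2}.$$
Take $u=M_1^*\xi$ and $v=M_2\xi'$, with independent standard complex Gaussian vectors $\xi,\xi'$, and average. The right side becomes at most $C\|M_1\|_2^{1/2}\|M_2\|_2^{1/2}$. For any matrix $Z$, the variable $|\langle\xi,Z\xi'\rangle|$ has second moment $\|Z\|_2^2$ and fourth moment at most $4\|Z\|_2^4$. By H\"older's inequality, $\EM|\langle\xi,Z\xi'\rangle|^{1/2}\ge c\|Z\|_2^{1/2}$, which finishes the proof.
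\end{proof}

\subsection{Ohm's law}

Consider a finite sample $\Lambda$ with two absorbing contacts $\Lambda^0,\Lambda^1$. The potential may be changed on a set $F$.

\begin{proposi}\label{prop:ohm}
Let $\Hm$ be a real symmetric matrix on a finite non-empty set $\Lambda$. Let $\Lambda^0,\Lambda^1,F\subseteq\Lambda$ be disjoint, put $P=\one_{\Lambda^0\cup\Lambda^1}$ and $\Pi=P+\one_F$, and assume that $\Hm-i\Pi$ is invertible. Let $\varphi:\Lambda\to\RM$ equal $0$ on $\Lambda^0$ and $1$ on $\Lambda^1$, and suppose that, for some $L\ge2$,
$$[\Hm,\varphi]=\one_F[\Hm,\varphi]\one_F,\qquad\|[\Hm,\varphi]\|\le K/L .$$
There is $C_1=C_1(K)$ with the following property. If $0<\eps\le1$ and
$$\tau:=C_1\,\eps^{-1}(\log L)^{3/2}\,|\Lambda|^{1/2}/L\le1,$$
then there is a real potential $W$, supported in $F$ and bounded by $\eps$, such that $U=\Hm+W-iP$ is invertible and
$$\|\one_{\Lambda^0}U^{-1}\one_{\Lambda^1}\|_2\le\tau,\qquad\|\Pi U^{-1}\Pi\|\le8L^3 .$$
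\end{proposi}

\begin{proof}
Consider pairs $(W,h)$, where $W$ is real and supported in $F$, while $h=1$ on the contacts, $0<h\le1$ on $F$ and $h=0$ elsewhere. A vector in the kernel of $\Hm+W-ih$ is annihilated by $\Pi$, so it lies in the kernel of $\Hm-i\Pi$. Hence $G=(\Hm+W-ih)^{-1}$ exists. Define
$$\Ee=\sum_{x,y}h_xh_y|G(x,y)|^2(\varphi_x-\varphi_y)^2+L^{-2}\Nn,\qquad\Nn=\sum_{x\in F}\im G(x,x).$$
Both terms are non-negative. Since $[\varphi,G]=G[\Hm,\varphi]G$, the first one equals $\|h^{1/2}G[\Hm,\varphi]Gh^{1/2}\|_2^2$. We start with $W=0$ and $h=1$ on $F$. Then \eqref{eq:ward} gives $\Ee\le(K^2+1)|\Lambda|/L^2$.

Let $n=\lceil4\log_2L\rceil$ and $M=n^2/\eps^2$. We sweep $n$ times through $F$, and in each sweep we halve the absorption at one site after another.

\smallskip
\noindent(i) \emph{Concavity.} Let $w$ be the current site and $\eta=h_w$. Then $h\ge\eta/2$ on $F$. Put
$$u=G\delta_w,\qquad g=u_w,\qquad f=\varphi-\varphi_w,\qquad p_x=h_x|u_x|^2,\qquad e=\sum_xp_xf_x^2 .$$
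By \eqref{eq:ward}, $\im g=\sum_xp_x\ge\eta|g|^2$, so $\eta|g|\le1$.

Add a complex number $z$, with $\im z<\eta$, to the diagonal entry at $w$. The new absorption there is $\eta'=\eta-\im z$. Because $G$ is symmetric, the new resolvent has entries $G(x,y)+\zeta u_xu_y$, where
$$\zeta=\frac{-z}{1+zg},\qquad z=\frac{-\zeta}{1+\zeta g}.$$
The second formula gives
\begin{equation}\label{eq:eta}
\eta'\,|1+\zeta g|^2=\eta\,|1+\zeta g|^2+\im\zeta-|\zeta|^2\im g .
\end{equation}
The new value of $\Ee$ is therefore
\begin{align*}
\Ee(\zeta)={}&\sum_{x,y\ne w}h_xh_y\,|G(x,y)+\zeta u_xu_y|^2(f_x-f_y)^2\\
&+2e\big(\eta|1+\zeta g|^2+\im\zeta-|\zeta|^2\im g\big)+L^{-2}\Big(\Nn+\im\sum_{x\in F}\zeta u_x^2\Big).
\end{align*}
This is a real-affine function of $\zeta$ plus a multiple of $|\zeta|^2$. The coefficient of $|\zeta|^2$ is
$$\sum_{x,y\ne w}p_xp_y(f_x-f_y)^2-2e\sum_{x\ne w}p_x=-2\Big(\sum_xp_xf_x\Big)^2\le0 .$$
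Thus $\Ee(\zeta)$ is concave.

\smallskip
\noindent(ii) \emph{Sites with $\im g\ge M\eta$.} For real $\zeta$, formula \eqref{eq:eta} reads $\im z=|z|^2\im g$. As $\zeta\to\pm\infty$, this tends to $\im g/|g|^2\ge\eta$. So there are real numbers $\zeta_-<0<\zeta_+$ for which $\im z=\eta/2$. By concavity, one of them satisfies $\Ee(\zeta_\pm)\le\Ee(0)$, and we choose it. The absorption is halved, $\Ee$ does not increase, and $W_w$ changes by at most
$$|z|=\big(\eta/(2\im g)\big)^{1/2}\le M^{-1/2}=\eps/n .$$

\smallskip
\noindent(iii) \emph{Sites with $\im g<M\eta$.} Here we take $z=i\eta/2$, so that $W$ is unchanged and $|\zeta|\le\eta$. By (i), $\Ee(\zeta)-\Ee(0)$ is at most the linear part of $\Ee(\zeta)$. The first sum contributes $2\re(\zeta\beta)$ to this part, where
$$\beta=\sum_{x,y\ne w}h_xh_y\overline{G(x,y)}\,u_xu_y(f_x-f_y)^2 .$$
Including the terms with $x=w$ or $y=w$ adds $2\eta ge$. By \eqref{eq:ward}, $\sum_y\overline{G(x,y)}h_yu_y=\im u_x$. Expanding the square, we get
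$$\beta+2\eta ge=2\sum_xh_xf_x^2\,u_x\im u_x-2\sum_{x,y}h_xf_xu_x\,\overline{G(x,y)}\,h_yf_yu_y .$$
Each of the two sums has modulus at most $e$, the second by \eqref{eq:ward}. Hence $|\beta|\le6e$, and
$$\Ee(\zeta)-\Ee(0)\le\eta\,\big(18e+L^{-2}\|\one_Fu\|^2\big).$$
Now $\|\one_Fu\|^2\le2\im g/\eta\le2M$. Moreover, $fu=[\varphi,G]\delta_w=G\one_F[\Hm,\varphi]\one_Fu$ and $\|h^{1/2}G\one_F\|^2\le2/\eta$. Therefore
$$e=\|h^{1/2}fu\|^2\le\frac2\eta\cdot\frac{K^2}{L^2}\cdot2M .$$
So this step increases $\Ee$ by at most $(72K^2+2)M/L^2$.

\smallskip
\noindent(iv) \emph{Conclusion.} After the $n$ sweeps, $\|W\|_\infty\le\eps$, and the absorption on $F$ equals $\eta=2^{-n}\in[\frac12L^{-4},L^{-4}]$. If $C_1$ is large enough, then
$$\Ee\le CnM|\Lambda|/L^2\le\tau^2/4 .$$
In particular $\|\one_{\Lambda^0}G\one_{\Lambda^1}\|_2\le\tau/2$ and $\Nn\le L^2$. With $G_F=\one_FG\one_F$, formula \eqref{eq:ward} gives
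$$\Nn=\eta\|G_F\|_2^2+\|PG\one_F\|_2^2 .$$
Hence $\eta\|G_F\|\le1/L\le1/2$, and also $\|G_F\|\le\sqrt2L^3$ and $\|PG\one_F\|_2\le L$. So $U=G^{-1}+i\eta\one_F$ is invertible, with
$$U^{-1}=G-i\eta\,G\one_F(1+i\eta G_F)^{-1}\one_FG,\qquad U^{-1}\one_F=G\one_F(1+i\eta G_F)^{-1}.$$
The first formula gives $\|P(U^{-1}-G)P\|_2\le2\eta L^2\le\tau/2$, which proves the first bound. The second formula, the symmetry of $U$ and $\|PU^{-1}P\|\le1$ give $\|\Pi U^{-1}\Pi\|\le2\sqrt2L^3+4L+1\le8L^3$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Theorem~\ref{th:gap} there is nothing to prove if $|E|>K+1$. Replacing $H$ by $H-E$ and $K$ by $2K+1$, we may assume that $E=0$. Define
$$\kappa_{-1}=0,\qquad\kappa_k=4\kappa_{k-1}+10,\qquad\kappa=2\kappa_{k_*}+3,\qquad m=\lceil2q(\kappa+9)/a\rceil .$$
These numbers depend only on $\alpha$. Until the end of Section~\ref{ssec:gap}, constants depend only on $\alpha$, $C_0$ and $K$. We take
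\begin{equation}\label{eq:rho}
\rho=\lceil\rho_0\,\eps^{-8/a}\rceil,\qquad D=\rho^q,
\end{equation}
with a sufficiently large constant $\rho_0$. Let $\Aa$ and $Y$ be given by Lemma~\ref{lem:clusters}, and put $X'=X\setminus Y$.

\subsection{Walls}

Fix $A\in\Aa$ and write $S_r=S_r(A)=\{x:d(x,A)=r\}$. A satellite $A'$ \emph{blocks} all integers between the minimum and the maximum of $d(\cdot,A)$ on $\widehat{A'}$, endpoints included. It blocks at most $3\delta_{A'}$ integers. By \eqref{eq:sep}, every other cluster meeting $\widehat A$ is a satellite of $A$. Hence $S_r\subseteq X'$ for every unblocked $r\in[1,\ell_A]$.

Call an integer $r\in[1,\ell_A-1]$ \emph{good} if neither $r$ nor $r+1$ is blocked. By \eqref{eq:sep}, $r=1$ is good. By \eqref{eq:sat}, there are at least $\ell_A/2$ good integers. List them as $1=r_0<r_1<\cdots$ and put
$$L=\lfloor\ell_A/(4m)\rfloor,\qquad b_j=r_{j(L+3)}\quad(0\le j\le m).$$
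Define the \emph{shells}
$$\Lambda_0=S_1,\qquad\Lambda_j=\{x\in X':b_{j-1}<d(x,A)\le b_j\}\quad(1\le j\le m).$$
Their union $\Lambda_A$ is the \emph{wall} of $A$. Its \emph{port} is $P_A=S_{b_m}$, and its \emph{interior} is $\Lambda_A\setminus P_A$. Every neighbor in $X'$ of an interior point belongs to $\Lambda_A$.

If two different walls meet, then one cluster $A'$ is a satellite of the other cluster $A$. In that case $\Lambda_{A'}$ lies in a single shell $\Lambda_j$ of $A$, with $j\ge1$, and it meets no sphere $S_r(A)$ of unblocked radius. Thus any two walls are disjoint or nested, and walls of the same level are disjoint.

We construct a potential $W$ level by level, starting from $W=0$. When the wall of $A$ is treated, $W$ is assigned at those interior points that are not interior to a wall of lower level. So a value is assigned at most once to each point. Just after this step we record the matrix
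$$Q_A=(H+W)_{\Lambda_A}-i\one_{P_A}.$$
Later steps can change $W$ on $\Lambda_A$ only at the port.

\begin{proposi}\label{prop:wall}
The construction can be carried out with $\|W\|_\infty\le\eps$ in such a way that, for every cluster $A$ of level $k$,
$$\|Q_A^{-1}\|\le D^{\kappa_k},\qquad\|\one_{S_1(A)}\,Q_A^{-1}\,\one_{P_A}\|\le D^{-\kappa-7}.$$
\end{proposi}

\begin{proof}
Assume that all walls of level less than $k$ have been treated. Let $A$ have level $k$, and put $R=D^{\kappa_{k-1}}$.

\smallskip
\noindent(i) \emph{One shell.} For $1\le j\le m$ we apply Proposition~\ref{prop:ohm} to $\Hm=(H+W)_{\Lambda_j}$, with contacts $S_{b_{j-1}+1}$ and $S_{b_j}$. The set $F$ consists of the remaining points of $\Lambda_j$ that are not interior to a wall of lower level.

There are $L+2$ good integers strictly between $b_{j-1}$ and $b_j$. Discard the first and the last. Let $\varphi(x)$ be the proportion of the remaining $L$ integers that are smaller than $d(x,A)$. For each such integer $r$, both $S_r$ and $S_{r+1}$ lie in $F$. Together with \eqref{eq:ham}, this gives the hypotheses on $\varphi$.

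Let $Q_*$ be the direct sum of the matrices $Q_{A'}$ of the maximal walls of lower level in $\Lambda_j$, and of the number $-i$ at each other point. Then $\|Q_*^{-1}\|\le R$. The matrices $\Hm$ and $Q_*$ agree in every row and column indexed by an interior point of these walls. In other words, $\Hm-Q_*=\Pi(\Hm-Q_*)\Pi$. So $\Hm-i\Pi$ is invertible by Lemma~\ref{lem:glue}(a).

We have $|\Lambda_j|\le C\delta_A^\alpha$ and $c\,\delta_A^{1-a}\le L\le\delta_A$, and $\alpha/2-1+a=-a$. By \eqref{eq:rho}, the number $\tau$ in Proposition~\ref{prop:ohm} satisfies
\begin{equation}\label{eq:tau}
\eps^{-2}\tau\le C\eps^{-3}(\log\delta_A)^{3/2}\,\delta_A^{-a}\le\rho^{-a/2}.
\end{equation}
The proposition therefore applies. It assigns $W$ on $F$, and we denote the resulting matrix $U$ by $U_j$. Lemma~\ref{lem:glue}(b) gives $\|U_j^{-1}\|\le CR^2D^3$.

\smallskip
\noindent(ii) \emph{Shells in series.} The junctions $J_j=S_{b_{j-1}}\cup S_{b_{j-1}+1}$, $1\le j\le m$, are disjoint. Set $W=s_j$ on $J_j$, where $s_1,\dots,s_m$ are for the moment independent and uniform in $[-\eps,\eps]$. Define $Q_0=H_{S_1}-i$ and
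$$Q_j=(Q_{j-1}\oplus U_j)+V_j+s_j\one_{J_j}.$$
Here $V_j$ is the sum of $i\one_{J_j}$ and of the hopping terms between the two spheres in $J_j$. Each $Q_j$ is a real symmetric matrix minus $i\one_{S_{b_j}}$, and $Q_m=Q_A$. By Lemma~\ref{lem:glue}(a), all of them are invertible almost surely.

Let $T_j=\one_{S_1}Q_j^{-1}\one_{S_{b_j}}$, so that $\|T_0\|_2\le|S_1|^{1/2}\le D$. Apply \eqref{eq:res} with $Q_*=Q_{j-1}\oplus U_j$ and $\Pi=\one_{J_j}$. This gives
$$T_j=-T_{j-1}(V_j+s_j)N_j+T_{j-1}(V_j+s_j)\,\Gamma(s_j)\,(V_j+s_j)N_j ,$$
where $N_j=\one_{S_{b_{j-1}+1}}U_j^{-1}\one_{S_{b_j}}$ satisfies $\|N_j\|_2\le\tau$. Expand the last term into four products and apply Lemma~\ref{lem:glue}(c) to each. Using \eqref{eq:tau}, we obtain
$$\EM_{s_j}\|T_j\|_2^{1/2}\le C\eps^{-1}\tau^{1/2}\|T_{j-1}\|_2^{1/2}\le C\rho^{-a/4}\|T_{j-1}\|_2^{1/2}.$$
Hence $\EM\|T_m\|_2^{1/2}\le CD^{1/2}\rho^{-am/4}$.

\smallskip
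\noindent(iii) \emph{Choice of the shifts.} Let $J=\bigcup_jJ_j$. Fix the differences $s_j-s_1\in[-2\eps,2\eps]$ and integrate in $s_1$. Use Lemma~\ref{lem:glue}(c) with $Q_*=Q_0\oplus U_1\oplus\dots\oplus U_m$ and $\Pi=M_1=M_2=\one_J$. Integrating the differences afterwards gives
$$\EM\|\one_JQ_m^{-1}\one_J\|^{1/2}\le C\eps^{-1}|J|^{1/2}.$$
By Markov's inequality, we can fix $s_1,\dots,s_m$ such that both
$$\|T_m\|_2\le CD\rho^{-am/2}\le D^{-\kappa-7},\qquad\|\one_JQ_m^{-1}\one_J\|\le C\eps^{-2}|J|\le D^3 .$$
Finally, Lemma~\ref{lem:glue}(b) gives $\|Q_A^{-1}\|\le C(R^2D^3)^2D^3\le R^4D^{10}=D^{\kappa_k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:gap}}\label{ssec:gap}

We first make the operator invertible on $X'$. Let $Q_*$ be the direct sum of the matrices $Q_A$ of the maximal walls, and of $-i$ at all other points of $X'$. Then $\|Q_*^{-1}\|\le D^{\kappa_{k_*}}$. Since $Q_*$ only couples neighbors in $X'$, it is block diagonal with respect to the components $\Omega$ of $X'$. These have at most $C_0D^\alpha$ points.

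Let $\Pi$ project onto the points of $\Omega$ that are not interior to any wall. The difference $V$ between $(H+W)_\Omega$ and $(Q_*)_\Omega$ satisfies $V=\Pi V\Pi$. By Lemma~\ref{lem:glue}, we can assign to $W$ a constant value in $[-\eps,\eps]$ on these points so that
$$\|(H+W)_\Omega^{-1}\|\le CD^{2\kappa_{k_*}}\eps^{-2}|\Omega|\le D^\kappa .$$
Doing this for every $\Omega$, we obtain $G'=(H+W)_{X'}^{-1}$ with $\|G'\|\le D^\kappa$.

Suppose that $f\in\ell^2(X')$ vanishes on a wall $\Lambda_A$, and let $\psi=G'f$. Then $Q_A\one_{\Lambda_A}\psi$ is supported in $P_A$ and has norm at most $C\|\psi\|$. Proposition~\ref{prop:wall} gives
\begin{equation}\label{eq:screen}
\|\one_{S_1(A)}G'f\|\le CD^{-\kappa-7}\|\psi\|\le CD^{-7}\|f\|.
\end{equation}

Now consider the Schur complement
$$\Sigma=H_Y-\one_YH\,G'\,H\one_Y$$
on $\ell^2(Y)$, where $G'$ is extended by zero. It is real symmetric, and $\Sigma(x,y)=0$ if $d(x,y)>D+2$. Let $x\in A$ and $y\in A'$ lie in different clusters, say with $\delta_A\le\delta_{A'}$. By \eqref{eq:sep}, $H(x,y)=0$, and $f=\one_{X'}H\delta_y$ vanishes on $\Lambda_A$. So \eqref{eq:screen} gives $|\Sigma(x,y)|\le CD^{-7}$. By the Schur test,
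$$\Big\|\Sigma-\bigoplus_{A\in\Aa}\Sigma_A\Big\|\le CD^{\alpha-7}\le D^{-4}.$$

The block $\Sigma_A$ has at most $|A|$ eigenvalues. Hence there is $s_A\in[-\eps,\eps]$ with
$$\|(\Sigma_A+s_A)^{-1}\|\le2|A|/\eps\le D^3 .$$
Set $W=s_A$ on $A$. This completes the definition of $W$, and $\|W\|_\infty\le\eps$. By a Neumann series, $\Sigma+W_Y$ has an inverse of norm at most $2D^3$. The Schur complement formula shows that $H+W$ is invertible, with
$$\|(H+W)^{-1}\|\le CD^{2\kappa+3}.$$
In view of \eqref{eq:rho}, this proves the theorem with $p=8q(2\kappa+3)/a$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:main}}

For $o\in X$, let $\mu_{V,o}$ be the spectral measure of $\delta_o$ for $H+V$, and write $|x|=d(o,x)$.

\begin{lemma}\label{lem:dense}
For each $o\in X$, the potentials $V$ for which $\mu_{V,o}$ is pure point are dense.
\end{lemma}

\begin{proof}
A given potential can be absorbed into $H$. It therefore suffices to find such a $V$ with $\|V\|_\infty\le2\eps$, for $0<\eps\le1$. By Theorem~\ref{th:gap} and compactness, there are potentials $W_1,\dots,W_k$, bounded by $\eps$, such that the resolvent sets of the operators $H+W_j$ cover $\RM$. Define
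$$W(x)=W_j(x)\qquad\text{if }n^2\le|x|<(n+1)^2\text{ and }n\equiv j\pmod k,$$
and let $H_t=H+W+t\one_{\{o\}}$. For $n\ge1$, the set
$$Z_n=\{x:n^2+n<|x|<(n+k)^2+n+k\}$$
has at most $Cn^4$ points and does not contain $o$. By the Borel--Cantelli lemma, every $E$ outside a Lebesgue null set $N$ satisfies
\begin{equation}\label{eq:nonres}
\dist\big(E,\sigma((H+W)_{Z_n})\big)\ge n^{-6}\qquad\text{for all large }n .
\end{equation}

Let $E\notin N$, and let $\psi$ be a polynomially bounded solution of $H_t\psi=E\psi$. We claim that $\psi\in\ell^2(X)$. Choose $j$ with $E\notin\sigma(H+W_j)$. For $n\equiv j$, $n\ge1$, let $\chi_n$ be the indicator function of $\{n^2\le|x|<(n+1)^2\}$. Then
$$(H+W_j-E)\chi_n\psi=[H,\chi_n]\psi .$$
The right side is supported at distance at least $n$ from the sphere $|x|=n^2+n$. By the Combes--Thomas estimate, $|\psi|\le Ce^{-cn}$ on this sphere. The same holds with $n+k$ in place of $n$, so \eqref{eq:nonres} gives $\|\one_{Z_n}\psi\|\le Ce^{-cn/2}$ for large $n\equiv j$. These spheres and sets cover all but finitely many points, and the claim follows.

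By spectral averaging, there is $t\in[-\eps,\eps]$ such that the spectral measure $\mu$ of $\delta_o$ for $H_t$ satisfies $\mu(N)=0$. Let $\psi_E(x)$ be the Radon--Nikodym derivative, with respect to $\mu$, of the spectral measure of the pair $\delta_x,\delta_o$. For $\mu$-almost every $E$ we have $\psi_E(o)=1$ and $H_t\psi_E=E\psi_E$. Moreover, $\int|\psi_E(x)|^2d\mu(E)\le1$ and $\sum_x(1+|x|)^{-3}<\infty$. So $\psi_E$ is polynomially bounded for $\mu$-almost every $E$. By the claim, $\mu$ is carried by the countable set of eigenvalues of $H_t$.
\end{proof}

\noindent\emph{Assertions (a) and (b).} For $o\in X$ and $n\ge1$ let
$$\mathcal U_{o,n}=\big\{V:\ \mu_{V,o}\big(\RM\setminus\ess(H+V)\big)>1-1/n\big\}.$$
A potential $V$ lies in this set if and only if $\langle\delta_o,f(H+V)\delta_o\rangle>1-1/n$ for some continuous $0\le f\le1$ whose support is compact and disjoint from $\ess(H+V)$. Both $f(H+V)$ and $\ess(H+V)$ depend continuously on $V$, in norm and in the Hausdorff metric respectively. So $\mathcal U_{o,n}$ is open.

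To prove density, we may start, by Lemma~\ref{lem:dense}, from a potential $V$ for which $\mu_{V,o}$ gives mass greater than $1-1/n$ to a finite set $\{E_1,\dots,E_l\}$. Apply Theorem~\ref{th:gap} $l$ times, each time with a perturbation too small to close the gaps already opened. This gives an arbitrarily small $W$ such that no $E_i$ lies in $\sigma(H+V+W)$. Choose a continuous $0\le f\le1$ that equals $1$ at every $E_i$ and has compact support disjoint from this spectrum.

Let $W^{(r)}=W\one_{X\setminus B(o,r)}$. Since $W-W^{(r)}$ has finite rank, the support of $f$ is disjoint from $\ess(H+V+W^{(r)})$. Since $W^{(r)}\to0$ strongly as $r\to\infty$,
$$\langle\delta_o,f(H+V+W^{(r)})\delta_o\rangle\longrightarrow\langle\delta_o,f(H+V)\delta_o\rangle>1-1/n .$$
Thus $V+W^{(r)}\in\mathcal U_{o,n}$ for large $r$, and $\mathcal U_{o,n}$ is dense.

For $V$ in the dense $G_\delta$ set $\bigcap_{o,n}\mathcal U_{o,n}$, the spectral projection of $H+V$ onto its essential spectrum vanishes. This gives (b) and a basis of eigenfunctions.

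Let $\psi$ be an eigenfunction, with eigenvalue $E\notin\ess(H+V)$. There are $r,g>0$ such that $\|(H+V-E)v\|\ge g\|v\|$ whenever $v$ vanishes on $B(o,r)$. Apply this to $v=\omega\chi\psi$, where $\chi=\one_{X\setminus B(o,r)}$ and $\omega(x)=e^{c\min\{|x|,R\}}$, with $c>0$ so small that $K(e^c-1)\le g/2$. We get
$$\tfrac g2\,\|\omega\chi\psi\|\le\|\omega[H,\chi]\psi\| .$$
The right side is bounded as $R\to\infty$. Hence $\psi$ decays exponentially, which proves (a).

\smallskip
\noindent\emph{Assertion (c).} By Theorem~\ref{th:gap}, the open set $\{V:E\notin\sigma(H+V)\}$ is dense for each rational $E$. So the spectrum is generically nowhere dense. The essential spectrum is compact and non-empty, and it remains to exclude isolated points.

Let $I$ be an open interval with rational endpoints. Let $\mathcal V_I$ be the interior of the set of $V$ for which $I\cap\ess(H+V)$ is not a single point. We show that $\mathcal V_I$ is dense. An open set of potentials on which this intersection is always empty lies in $\mathcal V_I$. Any other open set contains some $V$ with a point $E\in I\cap\ess(H+V)$.

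Choose a Weyl sequence for $E$ whose members have finite, pairwise disjoint supports. Add a small constant $t\ne0$ to $V$ on the supports of the even-numbered members. Both $E$ and $E+t$ then lie in $I$ and in the new essential spectrum. By continuity of the essential spectrum, the new potential belongs to $\mathcal V_I$.

For $V\in\bigcap_I\mathcal V_I$, the essential spectrum has no isolated point. This proves (c).\hfill$\Box$

\end{document}
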